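\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cptwo}{\mathbb{C}P^{2}}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rksp}{\widetilde{KSp}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title[$Sp(2)$-gauge groups over four-manifolds]{The classification of
$Sp(2)$-gauge groups over simply-connected four-manifolds: a short proof and
a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the local fibre homotopy types of $Sp(2)$-gauge
groups over a closed, simply-connected four-manifold are classified by the
greatest common divisor of the second Chern class with $40$ in the Spin case,
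and with $20$ in the non-Spin case. The theorem of So and Theriault, which has
$40$ in both cases, is therefore false for non-Spin manifolds.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The automorphisms of a principal $G$-bundle that cover the identity of the
base form a topological group, called the \emph{gauge group} of the bundle.
When the base is pointed, restriction to the fibre over the basepoint defines
a homomorphism $ev$ from the gauge group to $G$.

For a compact connected Lie group $G$, the gauge groups over a fixed connected
finite complex fall into finitely many homotopy types~\cite{CS}, and one would
like to list them. For $SU(2)$ this was done by Kono~\cite{K} over $S^{4}$ and
by Kono and Tsukuda~\cite{KT} over closed, simply-connected four-manifolds.
The corresponding results for $SU(3)$ are due to Hamanaka and Kono~\cite{HK}
and Theriault~\cite{Th2}. Each time the answer, at least after localization,
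is given by the greatest common divisor of the second Chern class with a fixed
integer. That integer is $12$ for $SU(2)$ and $24$ for $SU(3)$ if the manifold
is Spin, and it is halved otherwise. For $Sp(2)$-bundles over $S^{4}$,
Theriault~\cite{Th1} showed that the integer is $40$.

From now on let $G=Sp(2)$ and let $M$ be a closed, simply-connected
four-manifold with a chosen orientation. Write $P_{k}$ for the principal
$G$-bundle over $M$ with second Chern class $k\in\Z$, and $\g_{k}(M)$ for its
gauge group. As in~\cite{ST}, a \emph{fibre homotopy equivalence} is a homotopy
equivalence $e\colon\g_{k}(M)\to\g_{\ell}(M)$ with $ev\circ e\simeq ev$.
Greatest common divisors are denoted by $(a,b)$.

\begin{theorem}
\label{main}
Put $m=40$ if $M$ is Spin and $m=20$ if $M$ is non-Spin.
\begin{enumerate}
\item If $(m,k)=(m,\ell)$, then $\g_{k}(M)$ and $\g_{\ell}(M)$ become fibre
homotopy equivalent after rationalization, and after localization at any prime.
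\item If $\g_{k}(M)$ and $\g_{\ell}(M)$ are homotopy equivalent, either
integrally or at each of the primes $2$ and $5$, then $(m,k)=(m,\ell)$.
\item If $k\equiv\ell\pmod{m}$, then $\g_{k}(M)$ and $\g_{\ell}(M)$ are fibre
homotopy equivalent without localization.
\end{enumerate}
\end{theorem}

We comment first on the statement. So and Theriault~\cite[Theorem~1.1]{ST}
assert, for every $M$, that $(40,k)=(40,\ell)$ is sufficient for local fibre
homotopy equivalence and necessary for integral fibre homotopy equivalence.
Part~(a) contains their sufficiency statement, since $(40,k)$ determines
$(20,k)$. Part~(b) contains their necessity statement for Spin manifolds.
\emph{For every non-Spin manifold their necessity statement is false}: by
part~(c), $\g_{20}(M)$ and $\g_{40}(M)$ are fibre homotopy equivalent, although
$(40,20)\neq(40,40)$. Thus their theorem cannot be proved as it stands, and
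Theorem~\ref{main} is its corrected form. The error is located in
Remark~\ref{error}.

As for the proof, it rests on one Chern class formula,
Proposition~\ref{formula}, which evaluates all composites
$S^{7}\to S^{4}\to B\g_{k}(M)$. This formula both distinguishes the gauge groups
and produces a right homotopy inverse for $ev\colon\g_{m}(M)\to G$. It holds
integrally and for all $M$ at once. We need no product decompositions of gauge
groups and none of the relations among generators of homotopy groups used
in~\cite[Sections~5 and~6]{ST}. Nor do we assume the results of~\cite{Th1};
the case $M=S^{4}$ is proved along with the others.

Several of the ideas come from earlier work. The invariant used for part~(b)
is the one in~\cite[Section~7]{ST}. Comparing gauge groups through power maps
is the method of Theriault~\cite{Th1,Th2}, refined by So~\cite{So}, and it
depends on Lang's description of the connecting map as a commutator~\cite{L}.
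Calculating just beyond the stable range with $K$-theory and characteristic
classes is familiar from Sutherland~\cite{Su} and from the unstable $K$-theory
of Hamanaka and Kono~\cite{HK}. Nagao's symplectic version of the latter is
described and applied by Kishimoto and Kono~\cite{KK}.

\section{Setting up the problem}
\label{sec:setup}

This section fixes conventions and states the three theorems that we quote.
Homology and cohomology have integer coefficients, apart from Chern characters.
A disconnected space is localized one component at a time. A map is
\emph{$n$-connected} if it is bijective on $\pi_{j}$ for $j<n$ and surjective
on $\pi_{n}$.

Up to homotopy, $M=W\cup_{\phi}D^{4}$, where $W$ is a wedge of $d\geq 0$ copies
of $S^{2}$ and $\phi\colon S^{3}\to W$ is a pointed map. Pulling a bundle back
along a pointed homotopy equivalence preserves the fibre homotopy type of its
gauge group, so we take $M$ to be this complex. By Wu's formula, $M$ is Spin
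exactly when $y^{2}$ is even for every $y\in H^{2}(M)$.

Let $B_{k}=\map_{k}(M,BG)$ be the space of unbased maps that classify $P_{k}$.

\begin{theorem}[\cite{AB,G}]
\label{classifying}
There is a homotopy equivalence $\g_{k}(M)\simeq\Omega B_{k}$ under which $ev$
corresponds to the loop of the evaluation map $B_{k}\to BG$.\qed
\end{theorem}

Write $Sp=Sp(\infty)$. The Chern classes and Chern character of a symplectic
bundle are those of its underlying complex bundle. For a real bundle they are
those of its complexification. With these conventions $\ch$ is multiplicative
on the tensor product of a symplectic bundle and a real bundle.

\begin{theorem}[Bott periodicity~\cite{B}]
\label{bott}
The groups $\rksp(S^{4})$ and $\widetilde{KO}(S^{8})$ are infinite cyclic, and
$\ch$ maps them onto $H^{4}(S^{4})$ and $H^{8}(S^{8})$. Tensoring with their
generators gives isomorphisms
\[KO(M)\cong\rksp(S^{4}\wedge M_{+}),\qquad KSp(M)\cong\rksp(S^{8}\wedge M_{+}).\]
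Also, $\rksp(S^{j})=0$ for $j=7,9,11$.\qed
\end{theorem}

\begin{theorem}[\cite{MT}]
\label{groups}
We have $\pi_{4}(G)\cong\Z/2$, $\pi_{9}(G)=0$, $\pi_{11}(G)\cong\Z/2$ and
$\pi_{13}(G)\cong\Z/4\oplus\Z/2$.\qed
\end{theorem}

\section{A method for comparing gauge groups}
\label{sec:method}

Here parts~(a) and~(c) of Theorem~\ref{main} are reduced to the existence of
a single right homotopy inverse.

Give the pointed mapping spaces $\Omega^{3}G=\map^{*}(S^{3},G)$ and
$\Gamma=\map^{*}(W,G)$ the pointwise group structure. All products and powers of
maps in this section are pointwise. The group $\Omega^{3}G$ is homotopy
commutative. The group $\Gamma=(\Omega^{2}G)^{d}$ is connected, so $\phi$
induces a homomorphism $\phi^{*}\colon\Gamma\to\Omega^{3}_{0}G$ into the
identity component. For a map $\theta\colon G\to\Omega^{3}_{0}G$, form the
homotopy pullback
\[E(\theta)=\{(g,f,\omega)\mid g\in G,\ f\in\Gamma,\
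   \omega\text{ is a path from }\phi^{*}(f)\text{ to }\theta(g)\}.\]
Its fibre homotopy type over $G$ depends only on the homotopy class of $\theta$.
Let $i\colon S^{3}=Sp(1)\to G$ be the inclusion, and define
$\partial\colon G\to\Omega^{3}_{0}G$ by $\partial(g)=i^{-1}\cdot gig^{-1}$.

\begin{lemma}
\label{pullback}
There is a fibre homotopy equivalence $\g_{k}(M)\simeq E(\partial^{k})$ over $G$.
\end{lemma}

\begin{proof}
With $D^{4}$ suitably oriented, $P_{k}$ is glued from the trivial bundles over
$D^{4}$ and $W$ by the clutching function $i^{k}$. An automorphism of $P_{k}$
is thus a pair of maps $f_{D}\colon D^{4}\to G$ and $f_{W}\colon W\to G$ with
$f_{D}|_{S^{3}}=i^{-k}\cdot(f_{W}\circ\phi)\cdot i^{k}$. Its image under $ev$
is their common value $g$ at the basepoint. Write $f_{D}=\omega g$ and
$f_{W}=f^{-1}g$, so that $\omega$ and $f$ are pointed. The condition becomes
\[\omega|_{S^{3}}=\Phi(g,f),\qquad\text{where}\quad
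  \Phi(g,f)=i^{-k}\cdot\phi^{*}(f)^{-1}\cdot(gig^{-1})^{k}.\]
Since $D^{4}$ is the reduced cone on $S^{3}$, this identifies $\g_{k}(M)$ with
the homotopy fibre of $\Phi\colon G\times\Gamma\to\Omega^{3}_{0}G$. By homotopy
commutativity, $\Phi$ is homotopic to
$(g,f)\mapsto\phi^{*}(f)^{-1}\cdot\partial(g)^{k}$. Multiplying paths on the
left by $\phi^{*}(f)$ identifies the homotopy fibre of the latter map with
$E(\partial^{k})$. None of these steps changes $g$.
\end{proof}

\begin{proposition}
\label{method}
If $ev\colon\g_{m}(M)\to G$ has a right homotopy inverse, then parts~\textup{(a)}
and~\textup{(c)} of Theorem~\ref{main} hold.
\end{proposition}

\begin{proof}
By Lemma~\ref{pullback}, the projection $E(\partial^{m})\to G$ has a right
homotopy inverse. Its second coordinate is a map $\psi\colon G\to\Gamma$, and
its third coordinate shows that $\phi^{*}\circ\psi\simeq\partial^{m}$. The formula
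\[(g,f,\omega)\longmapsto\bigl(g,\ \psi(g)\cdot f,\ \phi^{*}(\psi(g))\cdot\omega\bigr)\]
defines a homeomorphism $E(\partial^{k})\to E((\phi^{*}\circ\psi)\cdot\partial^{k})$
over $G$. Hence $E(\partial^{k})\simeq E(\partial^{m+k})$ over $G$ for every $k$,
which is part~(c).

Now suppose that $(m,k)=(m,\ell)$ and let $p$ be a prime. As $k$ and $\ell$
generate the same subgroup of $\Z/m$, there is a positive integer $r$ prime to
$m$ with $rk\equiv\ell\pmod m$. In particular $r$ is odd. Replacing $r$ by
$r+m$ if necessary, we may assume that $p\nmid r$. Because $\phi^{*}$ is a
homomorphism, there is a map over $G$
\[E(\partial^{k})\longrightarrow E(\partial^{rk}),\qquad
  (g,f,\omega)\longmapsto(g,f^{r},\omega^{r}).\]
On both sides the set of components is the cokernel of
$\pi_{1}(\Gamma)\to\pi_{1}(\Omega^{3}_{0}G)\cong\Z/2$, and the map acts on it
as multiplication by $r$, which is the identity. The $r$th power maps of the
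connected groups $\Gamma$ and $\Omega^{3}_{0}G$ multiply homotopy groups by $r$,
so they are $p$-local equivalences. The five lemma, applied to the exact homotopy
sequences of the two pullbacks, now shows that the displayed map is a $p$-local
equivalence on each component. It is then a rational equivalence as well.
Finally, $E(\partial^{rk})\simeq E(\partial^{\ell})$ over $G$ by part~(c).
This gives part~(a).
\end{proof}

\section{Preliminary information on $Sp(2)$ and Chern characters}
\label{sec:prelim}

We use the following classical description of $G$. Its Pontrjagin ring is
exterior on generators of degrees $3$ and $7$, and its cohomology ring is
exterior on the cohomology suspensions of $c_{2},c_{4}\in H^{*}(BG)$. It has a
cell structure
\[G=A\cup e^{10},\qquad A=S^{3}\cup_{\nu'}e^{7},\]
where $\nu'$ generates $\pi_{6}(S^{3})\cong\Z/12$. The first lemma is a weak
form of the result of James quoted in~\cite[Section~4]{ST}.

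\begin{lemma}
\label{topcell}
For some $\beta\in\pi_{7}(S^{4})$, the attaching map of the top cell of
$\Sigma G$ is, up to sign, the composite
\[S^{10}\xrightarrow{\ \Sigma^{4}\nu'\ }S^{7}\xrightarrow{\ \beta\ }S^{4}
  \hookrightarrow\Sigma A.\]
\end{lemma}

\begin{proof}
The multiplication $S^{3}\times A\to G$ is an isomorphism on $H_{10}$, so its
Hopf construction
\[S^{7}\cup_{\Sigma^{4}\nu'}e^{11}\simeq\Sigma(S^{3}\wedge A)\longrightarrow\Sigma G\]
is an isomorphism on $H_{11}$. Make this map cellular and let
$\beta\colon S^{7}\to S^{4}$ be its restriction to $7$-skeleta. By the relative
Hurewicz theorem, it carries the characteristic map of $e^{11}$ to a generator
of $\pi_{11}(\Sigma G,\Sigma A)\cong\Z$. Taking boundaries proves the lemma.
\end{proof}

The stable class $\lambda$ of $P_{1}$ generates $\rksp(M)\cong\Z$, the stable
class of $P_{k}$ is $k\lambda$, and $v=\ch(\lambda)=-c_{2}(P_{1})$ generates
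$H^{4}(M)$. The next lemma is the only place where the Spin condition enters.

\begin{lemma}
\label{realbundles}
The Chern characters of the elements of $KO(M)$ are exactly the classes $n+av$
with $n,a\in\Z$ and $m\mid 20a$.
\end{lemma}

\begin{proof}
For $\rho\in KO(M)$ we have $\ch(\rho)=\operatorname{rank}(\rho)+p_{1}(\rho)$,
and the rank can be changed freely by adding trivial bundles. The real class
underlying $\lambda$ has $p_{1}=2v$, so every even $a$ occurs. If $M$ is Spin,
then $p_{1}(\rho)\equiv w_{2}(\rho)^{2}\equiv 0\pmod 2$, so no odd $a$ occurs.
If $M$ is non-Spin, choose $y\in H^{2}(M)$ with $y^{2}$ odd. The oriented plane
bundle with Euler class $y$ has $p_{1}=y^{2}$, so every $a$ occurs.
\end{proof}

Put $q=-c_{6}\in H^{12}(BSp)$, and let $\ch_{j}$ denote the part of $\ch$ in
degree $2j$. If a symplectic bundle has Chern roots $\pm z_{1},\pm z_{2},\dots$,
then $q$ is the third elementary symmetric function of the $z_{i}^{2}$. Their
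first three power sums are $s_{1}=\ch_{2}$, $s_{2}=12\ch_{4}$ and
$s_{3}=360\ch_{6}$. Newton's identities $s_{2}=c_{2}^{2}-2c_{4}$ and
$6q=s_{1}^{3}-3s_{1}s_{2}+2s_{3}$ therefore read
\begin{equation}
\label{newton}
\ch_{4}=\tfrac{1}{12}(c_{2}^{2}-2c_{4}),\qquad
q=\tfrac{1}{6}\ch_{2}^{3}-6\ch_{2}\ch_{4}+120\ch_{6}.
\end{equation}
We will apply these only to spaces with torsion-free cohomology.

\section{Determining composites in $B_{k}$}
\label{sec:composites}

We compare $B_{k}$ with its stable analogue $B^{s}_{k}=\map_{k}(M,BSp)$. For a
connected pointed finite complex $X$, the $H$-structure of $BSp$ gives a bijection
\[\rksp(X\wedge M_{+})\longrightarrow[X,B^{s}_{k}],\qquad\zeta\longmapsto f_{\zeta},\]
where the adjoint $X\times M\to BSp$ of $f_{\zeta}$ classifies $k\lambda+\zeta$.
The class $q$ induces a map
\[q_{*}\colon B^{s}_{k}\longrightarrow\map(M,K(\Z,12))
   \simeq K(\Z,8)\times K(\Z^{d},10)\times K(\Z,12),\]
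where the splitting comes from the K\"unneth theorem. Let $c\in H^{8}(B^{s}_{k})$
be the first coordinate of $q_{*}$. Explicitly, $f_{\zeta}^{*}(c)\in H^{8}(X)$ is
the coefficient of $v$ in $q(k\lambda+\zeta)\in H^{12}(X\times M)$.

\begin{lemma}
\label{stabilize}
Let $F$ be the homotopy fibre of $c\colon B^{s}_{k}\to K(\Z,8)$. The map
$B_{k}\to B^{s}_{k}$ lifts to an $8$-connected map $B_{k}\to F$.
\end{lemma}

\begin{proof}
Let $Y$ be the homotopy fibre of $q\colon BSp\to K(\Z,12)$. The map
$BSp(3)\to BSp$ is $15$-connected, and up to sign $q$ restricts to the Euler
class of the sphere bundle $S^{11}\to BG\to BSp(3)$. So $BG\to BSp$ lifts to $Y$,
and the induced map of fibres $S^{11}\to K(\Z,11)$ is an isomorphism on
$\pi_{11}$. Hence $BG\to Y$ is $12$-connected. As $M$ has dimension $4$, the map
$B_{k}\to\map_{k}(M,Y)$ is $8$-connected. The space $\map_{k}(M,Y)$ is the
homotopy fibre of $q_{*}$, so it maps to $F$ with the $8$-connected homotopy
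fibre $K(\Z^{d},9)\times K(\Z,11)$.
\end{proof}

Let $\iota\colon\Sigma G\to BG$ be adjoint to the standard equivalence
$G\simeq\Omega BG$. Its restriction to the bottom cell represents a generator
$\xi_{0}$ of $\rksp(S^{4})$. By Lemma~\ref{stabilize} and Theorem~\ref{bott},
\[\pi_{4}(B_{k})\cong\pi_{4}(B^{s}_{k})\cong KO(M).\]
For $\rho\in KO(M)$, let $x_{\rho}\in\pi_{4}(B_{k})$ be the unique lift of
$f_{\xi_{0}\otimes\rho}$. Let
\[\delta\colon\Z=\pi_{8}(K(\Z,8))\longrightarrow\pi_{7}(F)\cong\pi_{7}(B_{k})\]
be the connecting homomorphism.

\begin{lemma}
\label{pi7}
The map $\delta$ is onto, and its kernel is generated by $120$ and $12k$.
\end{lemma}

\begin{proof}
Consider the exact sequence
\[\pi_{8}(B^{s}_{k})\xrightarrow{\ c_{*}\ }\Z\xrightarrow{\ \delta\ }
  \pi_{7}(B_{k})\longrightarrow\pi_{7}(B^{s}_{k}).\]
The last group is $\rksp(S^{7}\wedge M_{+})$. It vanishes by Theorem~\ref{bott},
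as the cells involved have dimensions $7$, $9$ and $11$.

The Chern characters of the elements of $KSp(M)$ are the classes $2n+bv$ with
$n,b\in\Z$. By Theorem~\ref{bott}, those of the elements
$\zeta\in\rksp(S^{8}\wedge M_{+})$ are the classes $2nw+bwv$, where $w$ generates
$H^{8}(S^{8})$. Then $k\lambda+\zeta$ has $\ch_{2}=kv$, $\ch_{4}=2nw$ and
$\ch_{6}=bwv$. By~\eqref{newton}, $c_{*}(f_{\zeta})=120b-12kn$.
\end{proof}

Now let $\alpha\in\pi_{7}(S^{4})$ have mapping cone $C=S^{4}\cup_{\alpha}e^{8}$.
Since $\rksp(S^{7})=0$, we may extend $\xi_{0}$ to a class $\xi\in\rksp(C)$.
Let $w\in H^{8}(C)$ be dual to the $8$-cell. Define a generator $u\in H^{4}(C)$
and numbers $t\in\mathbb{Q}$ and $h\in\Z$ by
\[\ch(\xi)=u+\tfrac{t}{6}\,w,\qquad u^{2}=hw.\]

\begin{proposition}
\label{formula}
Let $\rho\in KO(M)$ have $\ch(\rho)=n+av$, and put
\[N=t\,(20a-kn)+\tfrac{1}{2}hn\,(kn-12a).\]
Then $N$ is an integer, the map $f_{\xi\otimes\rho}\colon C\to B^{s}_{k}$ pulls
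$c$ back to $Nw$, and
\[x_{\rho}\circ\alpha=\delta(N).\]
\end{proposition}

\begin{proof}
The class $k\lambda+\xi\otimes\rho$ over $C\times M$ has
\[\ch_{2}=kv+nu,\qquad\ch_{4}=a\,uv+\tfrac{nt}{6}\,w,\qquad\ch_{6}=\tfrac{at}{6}\,wv.\]
Since $v^{2}=0$ and $uw=0$, formula~\eqref{newton} gives
\[q=\bigl(\tfrac{1}{2}kn^{2}h-(knt+6nah)+20at\bigr)\,wv=N\,wv.\]
This proves the first two assertions. For the third, regard $F\to B^{s}_{k}$ as
an inclusion and deform $f_{\xi\otimes\rho}$ to a map of pairs
$(C,S^{4})\to(B^{s}_{k},F)$ that represents $x_{\rho}$ on $S^{4}$. The $8$-cell
then defines an element of $\pi_{8}(B^{s}_{k},F)\cong\pi_{8}(K(\Z,8))=\Z$.
This element is $N$, and its boundary is $x_{\rho}\circ\alpha$.
\end{proof}

When $\alpha=\Sigma\nu'$ we have $C=\Sigma A$, and we always take $\xi$ to be
the stable class of $\iota|_{\Sigma A}$. Here $h=0$ because $C$ is a suspension.
The class $c_{4}(\xi)$ generates $H^{8}(\Sigma A)$, because $c_{4}$ suspends to a
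generator of $H^{7}(G)$. So $t=\pm1$ by~\eqref{newton}, and
\begin{equation}
\label{nuprime}
N=\pm(20a-kn)\qquad\text{for }\alpha=\Sigma\nu'.
\end{equation}

\section{The proof of Theorem~\ref{main}}
\label{sec:proof}

We first construct the right homotopy inverse required by Proposition~\ref{method}.

\begin{proposition}
\label{section}
The map $ev\colon\g_{m}(M)\to G$ has a right homotopy inverse.
\end{proposition}

\begin{proof}
Take $k=m$ and $a=m/20$. By Lemma~\ref{realbundles} there is a class
$\rho\in KO(M)$ with $\ch(\rho)=1+av$. As $n=1$ and $k=20a$, the number in
Proposition~\ref{formula} is
\begin{equation}
\label{four}
N=4ah\qquad\text{for every }\alpha\in\pi_{7}(S^{4}).
\end{equation}

Apply this first to $\alpha=\Sigma\nu'$, where $h=0$. The map
$f_{\xi\otimes\rho}\colon\Sigma A\to B^{s}_{m}$ pulls $c$ back to zero, so it
lifts to $F$. As $\Sigma A$ has dimension $8$, Lemma~\ref{stabilize} lets us lift
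it further to a pointed map $s\colon\Sigma A\to B_{m}$. The restriction of $s$ to
$S^{4}$ is $x_{\rho}$.

By Lemma~\ref{topcell}, $s$ extends over $\Sigma G$ provided that
$x_{\rho}\circ\beta\circ\Sigma^{4}\nu'$ vanishes in $\pi_{10}(B_{m})$.
Applying~\eqref{four} to $\alpha=\beta$ shows that $x_{\rho}\circ\beta=4y$ for
some $y\in\pi_{7}(B_{m})$. Precomposition with a suspension is additive, so
\[x_{\rho}\circ\beta\circ\Sigma^{4}\nu'=(4y)\circ\Sigma^{4}\nu'
   =y\circ\Sigma^{4}(4\nu').\]
This element is annihilated by $3$, since $12\nu'=0$. On the other hand,
restriction to $W$ and to the basepoint gives homotopy fibrations
\begin{gather*}
\Omega^{3}G\longrightarrow\map(M,BG)\longrightarrow\map(W,BG),\\
(\Omega G)^{d}\longrightarrow\map(W,BG)\longrightarrow BG.
\end{gather*}
They show that the order of $\pi_{10}(B_{m})$ divides that of
$\pi_{13}(G)\oplus\pi_{11}(G)^{d}\oplus\pi_{9}(G)$, which is a power of $2$ by
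Theorem~\ref{groups}. The element is therefore zero, and $s$ extends to a map
$\bar{s}\colon\Sigma G\to B_{m}$.

Let $e\colon\Sigma G\to BG$ be $\bar{s}$ followed by evaluation at the basepoint
of $M$. Since $\rho$ has rank one, $m\lambda+\xi\otimes\rho$ restricts to $\xi$ on
$\Sigma A\times\{*\}$. Thus $e$ and $\iota$ have the same stable class on the
$10$-skeleton $\Sigma A$ of $\Sigma G$, and so they agree on $c_{2}$ and $c_{4}$.
The adjoint $G\to\Omega BG\simeq G$ of $e$ therefore fixes both ring generators
of $H^{*}(G)$, and is a homotopy equivalence by Whitehead's theorem. By
Theorem~\ref{classifying} this equivalence factors, up to homotopy, through
$ev\colon\g_{m}(M)\to G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts~(a) and~(c) follow from Propositions~\ref{method} and~\ref{section}.

For part~(b), let $Q_{k}$ be the cokernel of
\[(\nu')^{*}\colon\pi_{3}(\g_{k}(M))\longrightarrow\pi_{6}(\g_{k}(M)).\]
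A homotopy equivalence between topological groups can be translated so as to
preserve the identity element. Hence $Q_{k}$ depends only on the homotopy type of
$\g_{k}(M)$, and likewise $Q_{k}\otimes\Z_{(p)}$ depends only on its $p$-local
homotopy type. By Theorem~\ref{classifying}, $Q_{k}$ is the quotient of
$\pi_{7}(B_{k})$ by the elements $x_{\rho}\circ\Sigma\nu'$ with $\rho\in KO(M)$.
By~\eqref{nuprime} and Lemma~\ref{realbundles}, these elements form the subgroup
$\delta(m\Z+k\Z)$. As $m\Z+k\Z$ contains $120$ and $12k$, Lemma~\ref{pi7} gives
\[Q_{k}\cong\Z/(m,k).\]
The only primes dividing $m$ are $2$ and $5$, so part~(b) follows.
\end{proof}

\begin{remark}
\label{error}
The disagreement with~\cite{ST} originates in Lemma~5.4 of that paper. Let
$\gamma$ generate $\pi_{4}(\map^{*}_{0}(\cptwo,BG))\cong\Z$ and let
$\nu_{4}\colon S^{7}\to S^{4}$ be the Hopf map. The lemma claims that
$\gamma\circ\nu_{4}$ has order $8$ at the prime $2$. Its proof uses the relation
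$\underline{2}\circ\nu_{4}=4\nu_{4}$, where $\underline{2}$ is the degree two map
of $S^{4}$. The two sides have the same Hopf invariant, but they are unequal even
at $2$, because they suspend to $2\nu_{5}$ and $4\nu_{5}$ in
$\pi_{8}(S^{5})\cong\Z/24$. They differ by an odd multiple of $\Sigma\nu'$.

Proposition~\ref{formula} gives the correct order. For $k=0$ the evaluation
fibration has a section, so the homotopy groups of $\map^{*}_{0}(\cptwo,BG)$
inject into those of $B_{0}$, and $\gamma$ becomes $x_{\rho}$ with $n=0$ and
$a=\pm1$. The reduced Hopf bundle over the mapping cone $\mathbb{H}P^{2}$ of
$\nu_{4}$ has Chern character $u+u^{2}/12$, so $t=\pm\frac12$. Hence
$\gamma\circ\nu_{4}=\pm10$ in $\pi_{7}(B_{0})\cong\Z/120$, and its order at $2$
is $4$. Proposition~5.5, Theorem~5.7 and the non-Spin case of Theorem~1.1(b)
in~\cite{ST} are all deduced from the incorrect value $8$.
\end{remark}

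\end{document}
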